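\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\0}{{\mathbf{0}'}}
\newcommand{\dd}{\mathbf{d}^{\0}}
\newcommand{\uu}{\mathbf{u}^{\0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Complexity formulas for the $2$-randomness deficiency:\\ a short proof by doubling intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller proved that the $\0$-randomness deficiency of a sequence $\omega$ is
$\liminf_n[n-C(\omega_1\ldots\omega_n)]+O(1)$, and Bauwens proved that it is also
$\liminf_n[n+K(n)-K(\omega_1\ldots\omega_n)]+O(1)$. We obtain both formulas from one
cycle of inequalities. Only one inequality in the cycle needs more than a short coding
argument. For that one we write down a randomness test explicitly, and bound its integral
by observing that doubling an interval doubles its length. Neither Conidis' theorem nor
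an effective Fatou lemma is used, and there is no construction in stages.
\end{abstract}

\section*{Introduction}

The initial segments of a random sequence ought to be hard to compress. The largest plain
complexity $C$ of an $n$-bit string is $n+O(1)$, and the largest prefix complexity $K$ is
$n+K(n)+O(1)$. No sequence stays within a constant of either bound at all lengths, but
almost every sequence comes that close at infinitely many lengths. The sequences that do
so are exactly the \emph{$2$-random} ones, those that are Martin-L\"of random relative to
the halting problem $\0$. For $C$ this is due to Miller~\cite{MillerC} and to Nies,
Stephan and Terwijn~\cite{NST}; for $K$ it is due to Miller~\cite{MillerK}.

To state the quantitative form of these results we need some definitions. Let $\Omega$ be
the space of infinite binary sequences, $P$ the uniform measure on it, and $x\Omega$ the
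set of sequences that begin with the string $x$.
\begin{itemize}
\item A function on $\Omega$ or on $\mathbb R$ with values in $[0,+\infty]$ is
\emph{lower semicomputable} if, given a rational $q$, one can enumerate basic open sets
whose union is the set where the function exceeds $q$. The basic open sets are the sets
$x\Omega$ in the first case and the open intervals with rational endpoints in the second.
\item A \emph{$\0$-test} is a function on $\Omega$ that is lower semicomputable with
oracle $\0$ and has integral at most $1$.
\item Some $\0$-test $\uu$ is the largest one up to a constant factor. The
\emph{$\0$-randomness deficiency} is $\dd(\omega)=\log_2\uu(\omega)$. It is finite
exactly when $\omega$ is $2$-random.
\end{itemize}

\begin{theorem}[G\'acs, Miller, Bauwens]\label{th:main}
For every $\omega\in\Omega$,
\begin{align*}
\dd(\omega)&=\sup_n\,[n-K^{\0}(\omega_1\ldots\omega_n)]+O(1)\\
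&=\liminf_n\,[n-C(\omega_1\ldots\omega_n)]+O(1)\\
&=\liminf_n\,[n+K(n)-K(\omega_1\ldots\omega_n)]+O(1).
\end{align*}
The constants do not depend on $\omega$, and if one of the four quantities is infinite,
then so are the others.
\end{theorem}

The first line is the relativized formula of G\'acs~\cite{Gacs}, the second comes
from~\cite{MillerC}, and the third is the main result of Bauwens~\cite{Bauwens}. The
simplest earlier proof known to us is the one in~\cite{Bauwens}, which treats the two
complexities separately. For $C$ it proves Conidis' covering theorem~\cite{Conidis} and
extends it to an effective Fatou lemma (see also~\cite{BMSV}). For $K$ it builds
sequences of functions and thresholds in stages, maintaining two invariants. It then
carries this construction over to $\Omega\times\mathbb R_{\ge0}$ and tunes a parameter
so that the thresholds converge fast enough.

We write $s(\omega)$ for the supremum in Theorem~\ref{th:main}, and $d_C(\omega)$ and
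$d_K(\omega)$ for the two lower limits. We prove that, up to additive constants,
\[
\dd\ \le\ s\ \le\ d_C\ \le\ d_K\ \le\ \dd.
\]
The third inequality makes a separate upper bound for $d_C$ unnecessary, and a short
explicit formula for a test gives the fourth. We rely on two classical facts
(see~\cite{DH}).
\begin{itemize}
\item[(A)] \emph{The coding theorem.} We have $\sum_x2^{-K(x)}\le1$, and every lower
semicomputable function $a\ge0$ on strings or integers with a finite sum satisfies
$a(x)\le O(2^{-K(x)})$. The same holds with oracle $\0$.
\item[(B)] Some computable sequence of rationals $\alpha_0<\alpha_1<\ldots$ converges to
a Martin-L\"of random real $\alpha$.\footnote{Chaitin's halting probability is an
example. A direct argument, reproduced in~\cite{BS}, is to cover the non-random reals of
$[0,1]$ by an effectively open set of measure less than $1$ and to take the least point
$\alpha\in[0,1]$ outside it. By compactness the rationals below $\alpha$ can be
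enumerated.} In particular, $\alpha$ is irrational, and $g(\alpha)<\infty$ for every
lower semicomputable $g$ on $\mathbb R$ with a finite integral. (If the integral is less
than an integer $B$, the sets $\{g>2^jB\}$ form a Martin-L\"of test.)
\end{itemize}

Several ideas in the proof of the fourth inequality have earlier sources. Miller's
qualitative proof~\cite{MillerK} already pairs $\omega$ with a random real as in (B), and
integrating out one coordinate is the usual way to prove one half of van Lambalgen's
theorem. Catching the limit of an increasing sequence by intervals that extend to the
right of its terms goes back to Ku\v{c}era and Slaman~\cite{KS}. The versions closest to
ours are the painting argument of Bienvenu and Shen~\cite{BS} and the argument of H\"olzl,
Kr\"aling and Merkle~\cite{HKM}, which uses intervals of doubled length. Minima over
blocks of indices, and the passage from a function to the region under its graph, appear
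in~\cite{Bauwens}. What we add is one fixed family of intervals that serves all sequences
and all levels of deficiency at once. This is why a formula can replace the construction.

Section~\ref{sec:plain} contains the first two inequalities, which are known.
Section~\ref{sec:compare} contains the third and Section~\ref{sec:prefix} the fourth.
The three sections are independent of one another.

\section{Plain complexity and the deficiency}\label{sec:plain}

We include the standard proofs of the two easy inequalities; compare~\cite{Gacs} for the
first and~\cite{NST,Bauwens} for the second. Prefix complexity is defined by an optimal
self-delimiting machine. Such a machine reads its input from left to right, and the
program is the part it has read when it halts.

\begin{lemma}\label{lem:easy}
$\dd(\omega)\le s(\omega)+O(1)$ and $s(\omega)\le d_C(\omega)+O(1)$.
\end{lemma}

\begin{proof}
For each integer $j$, write the set $\{\uu>2^j\}$ as a disjoint union of sets $x\Omega$,
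$x\in S_j$, where $S_j$ is $\0$-enumerable uniformly in $j$. Then
\[
\sum_j\sum_{x\in S_j}2^{j-|x|}=\sum_j2^jP\{\uu>2^j\}\le2\int\uu\,dP\le2.
\]
By (A), every $x\in S_j$ satisfies $j\le|x|-K^{\0}(x)+O(1)$. If $j<\dd(\omega)$, then
$\omega$ has a prefix in $S_j$. This gives the first inequality.

For the second, consider the following plain decompressor. On input $z$ it runs the
optimal self-delimiting oracle machine on $z$, replacing $\0$ by the part of $\0$ that is
enumerated in $|z|$ steps. It prints the output of this run, followed by the unread part
of $z$. Fix $m$, and let $p$ be a shortest program for $\omega_1\ldots\omega_m$ with
oracle $\0$. This program asks finitely many questions, so for all large $n$ the input
$p\,\omega_{m+1}\ldots\omega_n$ produces $\omega_1\ldots\omega_n$. Hence
\[
n-C(\omega_1\ldots\omega_n)\ge m-K^{\0}(\omega_1\ldots\omega_m)-O(1)
\]
for all large $n$, with a constant that depends only on the decompressor.
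\end{proof}

\section{Plain complexity and prefix complexity}\label{sec:compare}

A plain program becomes self-delimiting once its length is known. So we choose the length
of the program first and let it determine the prefix to be compressed. (Bauwens likewise
groups strings by complexity, not by length, in \cite[Section~1]{Bauwens}.)

\begin{lemma}\label{lem:compare}
$d_C(\omega)\le d_K(\omega)+O(1)$.
\end{lemma}

\begin{proof}
Consider the following self-delimiting machine. It reads a self-delimiting program for a
number $n$ and sets $k=\lfloor n/2\rfloor$. It then reads $k+1$ bits, parses them as
$0\ldots01p$, and runs the optimal plain decompressor on $p$. If the result is a string
$x$ with $|x|\le n$, it reads a string $y$ of $n-|x|$ further bits and prints $xy$.

Let $c\le d_C(\omega)$ be an integer. For all large $n$, the prefix
$x=\omega_1\ldots\omega_{k+c}$ satisfies $|x|\le n$ and $C(x)\le k$. So our machine has a
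program for $\omega_1\ldots\omega_n$ of length
\[
K(n)+(k+1)+(n-k-c)=n+K(n)-c+1.
\]
The machine does not depend on $c$ or $\omega$, and therefore $d_K(\omega)\ge c-O(1)$.
\end{proof}

\section{Prefix complexity: closing the cycle}\label{sec:prefix}

It remains to show that $d_K(\omega)\le\dd(\omega)+O(1)$. As in~\cite{Bauwens}, we deduce
this from the following statement, which is Lemma~7 of that paper. The simplification
lies in its proof.

\begin{lemma}\label{lem:main}
Let $f_1,f_2,\ldots$ be uniformly lower semicomputable functions on $\Omega$ with
$\sum_n\int f_n\,dP<\infty$. Then some function $Q$, lower semicomputable with oracle
$\0$ and with a finite integral, satisfies
\[
\liminf_n\,2^{K(n)}f_n(\omega)\le O(Q(\omega))\qquad\text{for all }\omega.
\]
\end{lemma}

Take $f_n(\omega)=2^{n-K(\omega_1\ldots\omega_n)}$. The integrals of these functions add
up to at most $\sum_x2^{-K(x)}\le1$, and the lower limit in the lemma is
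$2^{d_K(\omega)}$. A constant multiple of $Q$ is a $\0$-test, so
$2^{d_K(\omega)}\le O(\uu(\omega))$. Together with Lemmas~\ref{lem:easy}
and~\ref{lem:compare}, this proves Theorem~\ref{th:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $\alpha_n\to\alpha$ from (B), and put $a_n=\alpha_n-\alpha_{n-1}$ and $h_n=f_n/a_n$.
By (A) we have $2^{K(n)}\le O(1/a_n)$, so it is enough to bound $\liminf_nh_n$.
For $0\le k<l$ let
\[
h_{k,l}=\min(h_{k+1},\ldots,h_l),\qquad J_{k,l}=(\alpha_k,\ 2\alpha_l-\alpha_k).
\]
Thus $J_{k,l}$ is the interval $(\alpha_k,\alpha_l)$ stretched to the right to twice its
length. For real $t$ define
\[
H(\omega,t)=\sup\{h_{k,l}(\omega)\mid t\in J_{k,l}\},\qquad Q(\omega)=H(\omega,\alpha),
\]
where $\sup\emptyset=0$. We check the three required properties of $Q$.

\smallskip
\emph{$Q$ bounds the lower limit.} Fix $k$. As $l$ grows, $2\alpha_l-\alpha_k$ tends to
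$2\alpha-\alpha_k>\alpha$, so $\alpha\in J_{k,l}$ for some $l$. Hence $Q\ge\inf_{n>k}h_n$
for every $k$, that is, $Q\ge\liminf_nh_n$.

\smallskip
\emph{$Q$ is lower semicomputable with oracle $\0$.} The functions $h_{k,l}$ are
uniformly lower semicomputable, and the oracle decides whether $\alpha\in J_{k,l}$,
since this means that $\alpha_n<2\alpha_l-\alpha_k$ for all $n$.

\smallskip
\emph{$Q$ has a finite integral.} Fix $\omega$ and $r>0$, and split the set
$\{n\mid h_n(\omega)>r\}$ into maximal runs of consecutive integers (one run may be
infinite). If $H(\omega,t)>r$, then $t$ belongs to some $J_{k,l}$ such that
$k+1,\ldots,l$ lie in a single run. Suppose that this run starts at $i+1$, and let $w$ be
the sum of $a_n$ over the run. Then $\alpha_i\le\alpha_k<\alpha_l\le\alpha_i+w$, so $t$
lies in $(\alpha_i,\alpha_i+2w)$, an interval that depends only on the run. Adding over
the runs, we get for the Lebesgue measure $\lambda$
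\[
\lambda\{t\mid H(\omega,t)>r\}\ \le\ 2\sum_{n:\,h_n(\omega)>r}a_n.
\]
Integration over $r\in(0,\infty)$ turns this into
\[
\int H(\omega,t)\,dt\ \le\ 2\sum_na_nh_n(\omega)\ =\ 2\sum_nf_n(\omega).
\]
By Tonelli's theorem, the function $g(t)=\int H(\omega,t)\,dP(\omega)$ therefore has a
finite integral. It is also lower semicomputable, without any oracle. Indeed, by monotone
convergence, $g(t)$ exceeds a rational $q\ge0$ exactly when some finite nonempty set $F$
of pairs satisfies
\[
t\in\bigcap_{(k,l)\in F}J_{k,l}\qquad\text{and}\qquad\int\max_{(k,l)\in F}h_{k,l}\,dP>q,
\]
and the second condition is enumerable in $F$ and $q$. Now (B) gives
$\int Q\,dP=g(\alpha)<\infty$.
\end{proof}

\end{document}
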